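\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\td}{td}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}

\title{Betti Numbers of Ideals with Partially Linear Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dao and Schweig showed that an ideal of codimension $c$ with an $s$-linear resolution has Betti numbers at least those of $(x_1,\dots,x_c)^s$. We extend their bound, over any field, to ideals whose resolution is linear only up to homological degree $p$. For each fixed $s$ and each fixed Betti number, their bound remains valid up to a factor $1-o(1)$ as soon as $p/\log^2c\to\infty$. Our inequality is sharp for $p=1$, $c-1$ and $c$, and we classify equality in the last two cases. It implies, and for $2\le p\le c-2$ exceeds, the lower bound on the number of generators that a conjecture of Yang predicts for these ideals. For Stanley-Reisner ideals we find the exact order of growth in $c$ of the smallest possible $j$-th Betti number, for all $s$, $p$ and $j$.
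\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a homogeneous ideal $I$ of codimension $c$ in $S=k[x_1,\dots,x_n]$, generated by forms of one degree $s\ge2$. Write $b_j(S/I)=\dim_k\Tor_j^S(S/I,k)$. In their study of the type defect of a simplicial complex, Dao and Schweig \cite[Theorems 1.3 and 4.5]{DS} proved that if $I$ has a linear resolution, then for $1\le j\le c$
\begin{equation}\label{ds}
b_j(S/I)\ \ge\ B_j(s,c):=\binom{s+j-2}{j-1}\binom{s+c-1}{s+j-1}.
\end{equation}
(We have evaluated the sum in their formula.) For Stanley-Reisner ideals they showed that equality characterizes Cohen-Macaulayness. The numbers $B_j(s,c)$ are the Betti numbers of $S/(x_1,\dots,x_c)^s$, and they grow like $c^{s+j-1}$. In this paper we ask how much linearity is needed for Betti numbers of this size. We measure linearity as in \cite{EGHP,DE}.

\begin{definition}
The ideal $I$ satisfies $N_{s,p}$ if $\Tor_i^S(S/I,k)$ is concentrated in degree $s+i-1$ for $1\le i\le p$.
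\end{definition}

Thus $N_{s,1}$ says only that $I$ is generated in degree $s$, and $N_{s,2}$ adds that $I$ is linearly presented. Our first result shows that a very short linear part already forces nearly all of \eqref{ds}.

\begin{theorem}\label{intro1}
Suppose $I$ has codimension $c$ and satisfies $N_{s,p}$. For $1\le j\le p\le c$ we have
\[
b_j(S/I)\ \ge\ (3c)^{-\varepsilon}B_j(s,c),\qquad
\varepsilon=\frac{(s-1)(s+j-1)\lceil\log_2(c/p)\rceil}{p+1}.
\]
In particular, if $s,j$ are fixed and $p/\log^2c\to\infty$, then the least value of $b_j(S/I)$ over all such ideals is $(1-o(1))B_j(s,c)$.
\end{theorem}

For $p=c$ we have $\varepsilon=0$ and recover \eqref{ds}. Theorem \ref{intro1} follows from a more precise inequality.

\begin{theorem}\label{intro2}
Suppose $I$ has codimension $c$ and satisfies $N_{s,p}$, where $1\le p\le c$. Put $t=\lceil c/p\rceil$, let $d_i=s+i-1$ for $1\le i\le p$, and let
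\[
d_i=i+(s-1)\min\Bigl\{t,\ i-p+1,\ 1+\lceil\log_2t\rceil\Bigl\lfloor\frac{i}{p+1}\Bigr\rfloor\Bigr\}
\]
for $p<i\le c$. Then for $1\le j\le p$,
\[
b_j(S/I)\ \ge\ \prod_{\substack{1\le i\le c\\ i\ne j}}\frac{d_i}{|d_i-d_j|}.
\]
Moreover:
\begin{enumerate}
\item If $p=c$, equality holds for some $j$ if and only if $S/I$ is Cohen-Macaulay.
\item If $p=c-1$, equality holds for some $j$ if and only if $S/I$ is Gorenstein and has a pure resolution with shifts $s,s+1,\dots,s+c-2,2s+c-2$.
\end{enumerate}
In both cases equality then holds for every $j\le p$.
\end{theorem}

The case $p=c$ is a direct consequence of Boij-S\"oderberg theory, which da Silva, Hassanzadeh and Simis \cite{SHS} have already applied to bounds of this kind. Our contribution is the range $p<c$, where one must deal with the unknown shifts in the rest of the resolution.

The closest earlier results in that range concern $b_1$ for ideals primary to the maximal ideal. Eisenbud, Huneke and Ulrich \cite{EHU} proved $b_1\ge\binom{s+p-1}{s}+p(c-p)$. They also proved the case $j=1$, $p=c-1$, $n=c$ of Theorem \ref{intro2}, with its equality statement \cite[Proposition 11.1]{EHU}. Working over $\mathbb C$, Yang \cite{Y2} proved $b_1\ge(c-1)s+1$ for $p=2$ and conjectured the inequality below \cite[Conjecture 1.3]{Y2}. It was known for $p\in\{1,2,c-1,c\}$ and for $s=2$.

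\begin{corollary}\label{yang}
If $I$ has codimension $c$ and satisfies $N_{s,p}$ with $1\le p\le c$, then
\[
b_1(S/I)\ \ge\ \binom{s+p-1}{s}+(c-p)\binom{s+p-2}{s-1},
\]
and the inequality is strict when $2\le p\le c-2$.
\end{corollary}

For fixed $s$ and $p$ near $\log^3c$, the right side is $c^{1+o(1)}$, whereas Theorem \ref{intro1} shows that the true minimum is asymptotic to $c^s/s!$.

In the last part of the paper we return to simplicial complexes. Here we can treat every fixed $p$ and every $j$, including $j>p$. Let
\[
\phi(u)=u-\lceil u/p\rceil,
\]
and let $\kappa(s,p)$ be the number of times $\phi$ must be applied to $s$ to reach $0$. For example, $\kappa(s,1)=1$ and $\kappa(s,2)=\lfloor\log_2s\rfloor+1$, while $\kappa(s,p)=s$ exactly when $p\ge s$.

\begin{theorem}\label{intro3}
Let $s\ge2$ and $p,j\ge1$, and put $m=\kappa(s,p)+j-1$.
\begin{enumerate}
\item Every monomial ideal $I$ of codimension $c$ satisfying $N_{s,p}$ has
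\[
b_j(S/I)\ge\binom{\lceil c/s\rceil}{m}.
\]
\item For each $c\ge m$ there is a Cohen-Macaulay complex $\Delta$ of codimension $c$, depending only on $s,p,c$, such that $I_\Delta$ satisfies $N_{s,p}$ and
\[
b_j(S/I_\Delta)\le(s+1)^m\binom{m}{j-1}\binom{c}{m}.
\]
\end{enumerate}
So the least possible $b_j(S/I_\Delta)$ has order exactly $c^{\kappa(s,p)+j-1}$ as $c\to\infty$. It has the order of \eqref{ds} if and only if $p\ge s$.
\end{theorem}

Dao and Eisenbud \cite{DE} asked for sharp bounds on the Betti numbers of monomial ideals satisfying $N_{s,p}$. For primary monomial ideals they showed that $N_{s,s}$ forces a power of the maximal ideal, and they constructed fractal examples with few generators. Theorem \ref{intro3} answers the lower bound part of their question up to factors independent of $c$.

Three things remain open. Yang's conjecture assumes only \emph{virtual} linearity, meaning exactness of the linear strand after sheafification, and our proof does not cover that weaker hypothesis. We do not know whether the exponent in Theorem \ref{intro3} is also correct for ideals that are not monomial. Finally, the last assertion of Theorem \ref{intro1} fails for bounded $p$ (Example \ref{veronese}), but we do not know whether $p\to\infty$ alone suffices.

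Section \ref{s:background} collects the tools we need. In Section \ref{s:general} we prove Theorems \ref{intro2} and \ref{intro1} and Corollary \ref{yang}. Section \ref{s:monomial}, which is independent of Section \ref{s:general}, proves Theorem \ref{intro3}.

\section{Background and preliminary results}\label{s:background}

Extending the field changes none of our invariants, so we assume $k$ is algebraically closed. Throughout, $F$ is the minimal free resolution of $S/I$.

For positive integers $e=(e_1<\dots<e_\ell)$, put
\[
\pi_j(e)=\prod_{i\ne j}\frac{e_i}{|e_i-e_j|}.
\]
The \emph{pure table} $\pi(e)$ has entry $1$ in homological and internal degree $0$, entry $\pi_j(e)$ in homological degree $j$ and internal degree $e_j$, and zeros elsewhere. By Herzog and K\"uhl \cite{HK}, it is the Betti table of any Cohen-Macaulay quotient of $S$ having a pure resolution with shifts $e$. We use two results of Boij-S\"oderberg theory, both valid in every characteristic.

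\begin{theorem}[\cite{BS}]\label{bs}
The Betti table of $S/I$ is a convex combination of pure tables $\pi(e_1,\dots,e_\ell)$ with $\ell\ge c$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.1]{ES}}]\label{super}
Let $z_1,\dots,z_r$ be distinct integers. There are a vector bundle $\cE$ on $\PP^r$ and a constant $\gamma>0$ such that, for every integer $e$, the bundle $\cE(-e)$ has cohomology only in degree $\#\{l:z_l<e\}$, where it has dimension $\gamma\prod_l|z_l-e|$.
\end{theorem}

We call $\cE$ a \emph{supernatural bundle for} $\{z_1,\dots,z_r\}$.

Suppose $c\ge2$. Choose a linear subspace $\Lambda\cong\PP^{c-1}$ of $\PP^{n-1}$ that misses the zero set of $I$, and let $T$ be its homogeneous coordinate ring. A bounded complex $C$ of graded free $S$-modules gives a complex $\widetilde C$ of vector bundles on $\Lambda$, with $\widetilde C_i$ in cohomological degree $-i$. For a vector bundle $\cE$, the hypercohomology spectral sequence filters $\HH^a(\widetilde C\otimes\cE)$ by subquotients of the groups $H^{i+a}(\widetilde C_i\otimes\cE)$.

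\begin{observation}\label{vanish}
Let $P$ be the truncation $F_p\to\dots\to F_0$. Since $\Lambda$ misses the zero set of $I$, the complex $\widetilde F$ is exact, hence locally split. So the only homology of $\widetilde P$ is the vector bundle $Z=\ker(\widetilde F_p\to\widetilde F_{p-1})$. By the K\"unneth formula,
\[
\HH^0(\widetilde P^{\otimes t}\otimes\cE)=H^{tp}(Z^{\otimes t}\otimes\cE)
\]
for all $t\ge1$ and all vector bundles $\cE$. This group vanishes if $tp\ge c$.
\end{observation}

Yang \cite{Y1} uses exterior and symmetric powers of the linear strand in this way to bound regularity and to study powers of $I$. For the equality case we need the following classical form of Macaulay's growth inequality.

\begin{lemma}\label{growth}
If $U$ is a subspace of $T_a$, then
\[
\frac{\dim U}{\dim T_a}\le\frac{\dim T_1U}{\dim T_{a+1}},
\]
with equality only when $U=0$ or $U=T_a$.
\end{lemma}

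\begin{proof}
Passing to initial terms, we may assume $U$ is spanned by monomials. For a monomial $u\in U$ and a variable $y$, weight the pair $(u,y)$ by the exponent of $y$ in $yu$. The pairs with a given $u$ have total weight $a+c$. Those with a given product $yu$ have total weight at most $a+1$. Hence $(a+c)\dim U\le(a+1)\dim T_1U$, which is the inequality. Equality forces $yu/y'\in U$ whenever $u\in U$ and the variable $y'$ divides $yu$. Then $U$ contains all monomials of degree $a$ or none.
\end{proof}

Now let $I$ be a monomial ideal, and give $F$ a multigraded basis. We recall two standard facts. First, for a set $W$ of variables, the basis elements whose multidegrees are supported on $W$ span the minimal resolution of the quotient by those generators of $I$ that are supported on $W$. In particular, $N_{s,p}$ passes to this restriction \cite[Section 1]{DE}. Second, we have the following version of Hochster's formula.

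\begin{theorem}[{\cite[Theorem 1.34]{MS}}]\label{koszul}
For $\alpha\in\mathbb N^n$, let
\[
K^\alpha=\{\tau\subseteq\supp\alpha:x^{\alpha-\tau}\in I\},
\]
where a set is identified with its indicator vector. Then
\[
\dim\Tor^S_i(I,k)_\alpha=\dim\widetilde H_{i-1}(K^\alpha;k).
\]
\end{theorem}

\section{Ideals with partially linear resolution}\label{s:general}

In this section $I$ satisfies $N_{s,p}$ with $p\le c$. The numbers $d_i$ of Theorem \ref{intro2} need not bound the shifts of $F$. We therefore replace $F$ by a complex that agrees with it up to homological degree $p$, has shifts bounded by the $d_i$, and receives a map from $P^{\otimes t}$. This complex need not be exact.

For $m\ge1$, put $\rho_m(0)=0$, and for $i\ge1$ put
\[
\rho_m(i)=\min\Bigl\{m,\ \max(1,i-p+1),\ 1+\lceil\log_2m\rceil\Bigl\lfloor\frac{i}{p+1}\Bigr\rfloor\Bigr\}.
\]
This is nondecreasing in both $m$ and $i$. We have $d_i=i+(s-1)\rho_t(i)$, so $d=(d_1,\dots,d_c)$ is strictly increasing.

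\begin{proposition}\label{complex}
For every $m\ge1$ there are a bounded complex $G^m$ of finitely generated graded free $S$-modules and a homogeneous chain map $P^{\otimes m}\to G^m$ such that:
\begin{enumerate}
\item $G^m$ agrees with $F$ in homological degrees at most $p$;
\item the map is the identity of $S$ in homological degree $0$;
\item $G^m_i$ is generated in degrees at most $i+(s-1)\rho_m(i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $G^1=P$. For $m\ge2$, let $m'=\lceil m/2\rceil$, $m''=\lfloor m/2\rfloor$ and $C=G^{m'}\otimes G^{m''}$. This is a complex of free modules with $C_0=S$ and $\partial C_1=I$. Since $F$ is a resolution, there is a homogeneous chain map $\psi:C\to F$ with $\psi_0$ the identity. Define $G^m$ to be
\[
\cdots\to C_{p+2}\xrightarrow{\ \partial\ }C_{p+1}\xrightarrow{\psi_p\partial}F_p\to\dots\to F_0.
\]
This is a complex. There is a chain map $C\to G^m$ given by $\psi$ in degrees at most $p$ and by the identity in higher degrees. Composing it with $P^{\otimes m}\to C$ gives (1) and (2).

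For $i\le p$, statement (3) is the hypothesis $N_{s,p}$. For $i>p$ it suffices to check that
\[
\rho_{m'}(a)+\rho_{m''}(b)\le\rho_m(i)\qquad\text{whenever }a+b=i.
\]
If $a$ or $b$ is zero, this follows from monotonicity. Otherwise we compare the three terms of the minimum in turn. For the first, $m'+m''=m$. For the second,
\[
\max(1,a-p+1)+\max(1,b-p+1)\le i-p+1,
\]
because $a,b,p\ge1$ and $i>p$. For the third, let $h=\lceil\log_2m\rceil$. Then $m',m''\le2^{h-1}$, so the two third terms add up to at most $2+(h-1)\lfloor i/(p+1)\rfloor$. As $i\ge p+1$, this is at most $1+h\lfloor i/(p+1)\rfloor$.
\end{proof}

We now pair this complex with a supernatural bundle, a method due to Eisenbud and Schreyer \cite{ES} and extended to complexes by Eisenbud and Erman \cite{EE}.

\begin{proof}[Proof of the inequality in Theorem \ref{intro2}]
For $c=1$ the claim is $b_1\ge1$, so let $c\ge2$. Put $G=G^t$, and let $\cE$ be a supernatural bundle on $\Lambda$ for $\{d_i:i\ne j\}$.

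The inclusion of the subcomplex $\widetilde G_0=\cO_\Lambda$ induces a map $H^0(\cE)\to\HH^0(\widetilde G\otimes\cE)$. It factors through $\HH^0(\widetilde P^{\otimes t}\otimes\cE)$, so it is zero by Observation \ref{vanish}. Hence $\HH^{-1}((\widetilde G/\widetilde G_0)\otimes\cE)$ surjects onto $H^0(\cE)$, and
\begin{equation}\label{pair}
h^0(\cE)\le\sum_{i=1}^{c}h^{i-1}(\widetilde G_i\otimes\cE).
\end{equation}

For $i<j$, the bundle $\widetilde G_i\otimes\cE$ is a sum of copies of $\cE(-d_i)$, which has no cohomology. For $i>j$, it is a sum of bundles $\cE(-e)$ with $e\le d_i$. At most $i-2$ of the numbers $d_l$ with $l\ne j$ are smaller than such an $e$, so $H^{i-1}(\cE(-e))=0$. Only the term $i=j$ of \eqref{pair} remains, and we obtain
\[
\gamma\prod_{i\ne j}d_i\ \le\ b_j(S/I)\,\gamma\prod_{i\ne j}|d_i-d_j|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro1}]
Let $e_i=s+i-1$ for $1\le i\le c$, so that $\pi_j(e)=B_j(s,c)$. Put $h=\lceil\log_2t\rceil=\lceil\log_2(c/p)\rceil$. Then $d_i=e_i$ for $i\le p$, while for $i>p$
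\[
0\le d_i-e_i\le\frac{(s-1)hi}{p+1}.
\]
Let $g(x)=\ln(x/(x-d_j))$. For $i>p$ and $x\ge e_i$ we have
\[
0\le-g'(x)=\frac{d_j}{x(x-d_j)}\le\frac{s+j-1}{i(i-j)}.
\]
Therefore
\[
\ln\frac{\pi_j(e)}{\pi_j(d)}=\sum_{i=p+1}^{c}\bigl(g(e_i)-g(d_i)\bigr)
\le\varepsilon\sum_{i=p+1}^{c}\frac1{i-j}\le\varepsilon\ln(3c).
\]
This proves the inequality. If $p/\log^2c\to\infty$, then $\varepsilon\ln(3c)\to0$. The ideal $(x_1,\dots,x_c)^s$ gives the matching upper bound for the minimum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{yang}]
The second term in the minimum gives $d_{p+l}\le(l+1)s+p-1$. As $x/(x-s)$ is decreasing for $x>s$,
\begin{align*}
\pi_1(d)&\ge\prod_{i=2}^{p}\frac{s+i-1}{i-1}\ \prod_{l=1}^{c-p}\frac{(l+1)s+p-1}{ls+p-1}\\
&=\binom{s+p-1}{s}\Bigl(1+\frac{(c-p)s}{s+p-1}\Bigr),
\end{align*}
which is the stated bound. If $2\le p\le c-2$, then $c\le p(c-p)$, so $t\le c-p$. In that case the estimate for $d_c$ is strict.
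\end{proof}

It remains to treat equality. In both (1) and (2), the Herzog-K\"uhl formula shows that the stated condition gives equality for all $j\le p$, so we only prove the converses. We abbreviate $b_i=b_i(S/I)$.

\begin{proof}[Proof of Theorem \ref{intro2}(1)]
Every table $\pi(e_1,\dots,e_\ell)$ occurring in Theorem \ref{bs} has $e_i=d_i$ for $i\le c$. Thus
\[
\pi_j(e)=\pi_j(d)\prod_{i>c}\frac{e_i}{e_i-d_j},
\]
which exceeds $\pi_j(d)$ unless $\ell=c$. Equality therefore forces $S/I$ to have projective dimension $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro2}(2)]
Here $d_c=2s+c-2$. If $c=2$, equality says that $I$ has two generators, so it is a complete intersection. Assume $c\ge3$ and $b_j=\pi_j(d)$.

We first note that $Z(d_c)$ is globally generated, a fact found by Yang \cite{Y2} for primary ideals. Multiplication by $f\in I_s$ is null-homotopic on $F$, say by a homotopy $\eta$. Then $\partial\eta$ defines a map $\widetilde F_{c-1}(-s)\to Z$ that restricts to multiplication by $f$ on $Z(-s)$. This map is surjective wherever $f\ne0$, and $I_s$ has no common zero on $\Lambda$. We obtain a surjection
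\begin{equation}\label{gg}
\cO_\Lambda(-d_c)^r\to Z.
\end{equation}

\emph{Step 1: equality holds for $j=1$.} Suppose $j\ge2$, and let $\cE$ be supernatural for $\{0\}\cup\{d_i:i\ne1,j\}$. Since $\cE(-d_c)$ has no cohomology, \eqref{gg} gives
\[
\HH^0(\widetilde P\otimes\cE)=H^{c-1}(Z\otimes\cE)=0.
\]
The only nonzero cohomology groups of the terms of $\widetilde P\otimes\cE$ are $H^1(\widetilde F_1\otimes\cE)$, in total degree $0$, and $H^{j-1}(\widetilde F_j\otimes\cE)$, in total degree $-1$. So the second surjects onto the first. Their dimensions are $\gamma'b_1/\pi_1(d)$ and $\gamma'b_j/\pi_j(d)$ respectively, where $\gamma'=\gamma\,d_1\cdots d_c/(d_j-d_1)$. Hence $b_1\le\pi_1(d)$, and so
\[
b_1=\pi_1(d)=\dim T_s-\dim T_{s-2}.
\]

\emph{Step 2: $R=T/IT$ is Gorenstein, with a pure resolution with shifts $d$.} For $e\ge s-1$ the terms of $\widetilde P(e)$ have no higher cohomology, so
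\[
R_e=\HH^0(\widetilde P(e))=H^{c-1}(Z(e)).
\]
Let $N=\bigoplus_aH^0(Z^\vee(a-d_c))$. Dualizing \eqref{gg} embeds $N$ in $T^r$. For $a\le s-1$, Serre duality identifies $N_a$ with $R_{2s-2-a}^*$, compatibly with multiplication by $T$. In particular,
\[
\dim N_{s-1}=\dim T_{s-1},\qquad\dim N_{s-2}\ge\dim T_s-b_1=\dim T_{s-2}.
\]

Let $\lambda_1,\dots,\lambda_r$ be any basis of $(k^r)^*$, regarded as maps $T^r\to T$. Consider the ideals $J_l=\lambda_l(N\cap\ker\lambda_1\cap\dots\cap\ker\lambda_{l-1})$. Their Hilbert functions add up to that of $N$, so Lemma \ref{growth} gives
\[
1\le\sum_l\frac{\dim(J_l)_{s-2}}{\dim T_{s-2}}\le\sum_l\frac{\dim(J_l)_{s-1}}{\dim T_{s-1}}=1.
\]
It follows that $\dim N_{s-2}=\dim T_{s-2}$ and that $(J_1)_{s-2}$ is either $0$ or $T_{s-2}$. As the basis was arbitrary, every $\lambda\in(k^r)^*$ restricts to a map $N_{s-2}\to T_{s-2}$ that is zero or invertible. Over an algebraically closed field, a linear space of such maps has dimension at most one. Thus $N_{s-2}=T_{s-2}u$ for some nonzero $u\in k^r$. The forms in $T_{s-2}$ have no common zero, so $u$ is itself a section of $Z^\vee(-d_c)$. That is, $u\in N_0=R_{2s-2}^*$.

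The submodule of $R^*$ generated by $u$ is dual to a Gorenstein quotient $R'$ of $R$ with socle degree $2s-2$. Since $T_au=N_a$ for $a=s-2$ and $a=s-1$, we have $R'_s=R_s$ and $R'_{s-1}=T_{s-1}$. Let $F'$ be the minimal $T$-resolution of $R'$. For $1\le i\le c-1$, the generators of $F'_i$ have degree at least $s+i-1$. By self-duality they also have degree at most $d_c-(s+c-i-1)=s+i-1$. So $F'$ is pure with shifts $d$. In particular the ideal of $R'$ is generated in degree $s$, whence $R'=R$.

\emph{Step 3: lifting to $S/I$.} Let $\psi:F\otimes T\to F'$ be a homogeneous chain map with $\psi_0$ the identity. The map $\psi_1$ is a surjection of free modules of rank $\pi_1(d)$, so it is an isomorphism. Also, $\psi$ induces a map from $Z$ to the line bundle $\partial\widetilde F'_c$. This map is nonzero, because after twisting by $s-1$ and taking $H^{c-1}$ it becomes the identity of $R_{s-1}$.

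We show by descending induction that $\psi_i$ is surjective for $2\le i\le c-1$. Since $\psi_i$ is a matrix of constants, failure would give a homogeneous surjection $\theta:F'_i\to T(-d_i)$ with $\theta\psi_i=0$. Then $\theta$ vanishes on $\partial F'_{i+1}$. For $i=c-1$ this follows from the previous paragraph, and for $i<c-1$ from the surjectivity of $\psi_{i+1}$. Because $\Ext^i_T(R,T)=0$, the map $\theta$ factors through $F'_i\to F'_{i-1}$. This contradicts the minimality of $F'$.

As $\psi_1$ is bijective and $\psi_2$ is surjective, $\Tor_1^S(S/I,T)=H_1(F\otimes T)=0$. So the linear forms defining $\Lambda$ are a regular sequence on $S/I$, and $S/I$ has the same graded Betti numbers as $R$.
\end{proof}

\begin{example}
Stanley-Reisner ideals attain the bound of Theorem \ref{intro2} for $p=1$, $c-1$ and $c$. For $p=1$, take $c$ disjoint minimal non-faces of size $s$. For $p=c$, take the $(s-2)$-skeleton of a simplex on $s+c-1$ vertices. For $p=c-1$, take the boundary of a cyclic $(2s-2)$-polytope with $2s+c-2$ vertices. Its face ring is extremal Gorenstein in the sense of Schenzel \cite{Sch}.
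\end{example}

\begin{remark}
If $\Delta$ is not a simplex, its type defect \cite{DS} is $\td(\Delta)=b_c(S/I_\Delta)-c$. Under $N_{s,c}$ we get $\td(\Delta)\ge\binom{s+c-2}{c-1}-c\ge0$. The cyclic polytopes above have type defect $1-c$, so $N_{s,c-1}$ does not suffice for this conclusion.
\end{remark}

\begin{example}\label{veronese}
Fix $p\ge2$. The ideal of the $p$-th Veronese embedding of $\PP^r_{\mathbb C}$ satisfies $N_{2,p}$ by Green's theorem \cite{Gr}. Here $n=\binom{r+p}{p}$, $c=n-r-1$ and $b_1=\binom{n+1}{2}-\binom{r+2p}{2p}$. As $r\to\infty$, the ratio $b_1/B_1(2,c)$ tends to $1-2/\binom{2p}{p}$. So the last assertion of Theorem \ref{intro1} cannot hold with $p$ bounded.
\end{example}

\section{Simplicial complexes with few syzygies}\label{s:monomial}

Let $I$ be a monomial ideal satisfying $N_{s,p}$, and write $\kappa=\kappa(s,p)$. In this section ``generator'' means minimal monomial generator. The lower bound in Theorem \ref{intro3} rests on the following statement.

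\begin{proposition}\label{blocks}
Let $j\ge1$, and let $f_1,\dots,f_{\kappa+j-1}$ be pairwise coprime generators of $I$. Then $F_j$ has a basis element whose multidegree is supported on the variables of the $f_i$ and involves at least one variable of each $f_i$.
\end{proposition}

Given pairwise coprime generators $f_1,\dots,f_m$, call the set of variables of $f_i$ the $i$-th \emph{block}. In the next two lemmas we restrict $I$, $S$ and $F$ to the union of these $m$ blocks. We grade by $\mathbb Z^m$, giving the variables of the $i$-th block degree $\ee_i$, and we call this degree the \emph{profile}.

\begin{lemma}\label{exchange}
Let $A\subseteq\{1,\dots,m\}$ with $|A|\le p-1$, and let $i\in A$. Suppose a generator $g$ has a profile $a$ that is not supported on $A$. Then for some $l\notin A$ there is a generator with profile $a+\ee_i-\ee_l$.
\end{lemma}

\begin{proof}
Put $q=|A|$ and $Q=k[y_h:h\in A]$, with homogeneous maximal ideal $\mathfrak n$. Map $S$ to $Q$ by sending the variables of block $h$ to $y_h$ if $h\in A$, and to $0$ otherwise. The complex $C=F\otimes_SQ$ is graded by profile. Its homology is killed by $IQ$, which contains each $y_h^s$, so it has finite length. The local cohomology spectral sequence, used as in \cite{EHU}, then gives $H_1(C)\cong H_{q+1}(H^q_{\mathfrak n}(C))$. Since $q+1\le p$, the module $C_{q+1}$ is a sum of copies of $Q(-s-q)$. Hence $H_1(C)$ vanishes in total degrees greater than $s$.

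Write $[g]$ for the basis element of $F_1$ mapping to $g$. As $g$ maps to zero in $Q$, the element $y_i[g]$ is a cycle of total degree $s+1$, and so it is a boundary. Thus there is a $k$-linear combination $z$ of basis elements of $F_2$, of profile $a+\ee_i$, such that
\[
\partial z=\sum_{x,g'}\gamma_{x,g'}\,x\,[g']
\]
maps to $y_i[g]$. Here $x$ runs over variables and $g'$ over generators. The coefficients $\gamma_{x,g'}$ for which the block of $x$ lies in $A$ therefore add up to $1$. On the other hand, setting every variable equal to $1$ in $\partial\partial z=0$ shows that all the coefficients add up to $0$. So $\gamma_{x,g'}\ne0$ for some $x$ in a block $l\notin A$, and this $g'$ has the required profile.
\end{proof}

For $m\ge p$, let $\sigma(a)$ be the sum of the $p$ smallest entries of $a\in\mathbb N^m$. Call $a$ \emph{balanced} if these $p$ entries differ from one another by at most one.

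\begin{lemma}\label{balance}
Suppose $m\ge p\ge2$. If $a$ is the profile of a generator, then some generator has a balanced profile $a'$ with $\sigma(a')\ge\sigma(a)$.
\end{lemma}

\begin{proof}
Reorder so that $a_1\le\dots\le a_m$. If $a$ is not balanced, then $a_p\ge a_1+2$. Lemma \ref{exchange} with $A=\{1,\dots,p-1\}$ and $i=1$ yields a generator with profile $a'=a+\ee_1-\ee_l$ for some $l\ge p$.

The sum over a set of $p$ positions can drop only if the set omits position $1$, and then it drops by at most one. But such a sum was at least $a_2+\dots+a_{p+1}\ge\sigma(a)+2$. So $\sigma(a')\ge\sigma(a)$. Since $a_l\ge a_1+2$, the sum of the squares of the entries strictly decreases. Repeating this step therefore ends at a balanced profile.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
We begin with $j=1$. If $p=1$, then $\kappa=1$ and $f_1$ will do. If $p>s$, replacing $p$ by $s$ does not change $\kappa$. So assume $2\le p\le s$. The function $\phi$ is nondecreasing, and $\phi(u)=u-1$ for $1\le u\le p$. Hence $\kappa\ge p$.

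We claim that for $p\le m\le\kappa$ there is a generator supported on the first $m$ blocks whose profile $a\in\mathbb N^m$ is balanced and has $\sigma(a)\ge\phi^{m-p}(s)$. For $m=p$, apply Lemma \ref{balance} to $f_1$. Suppose $a$ works for some $m<\kappa$. Its $p$-th smallest entry is $\lceil\sigma(a)/p\rceil$. So the profile $(a,0)\in\mathbb N^{m+1}$ of the same generator has
\[
\sigma(a,0)=\phi(\sigma(a))\ge\phi^{m+1-p}(s),
\]
and Lemma \ref{balance} gives the claim for $m+1$.

The number $\phi^{\kappa-p}(s)$ needs $p$ more applications of $\phi$ to reach $0$, so it is at least $p$. A balanced vector with $\sigma\ge p$ has no zero entry. Thus the claim for $m=\kappa$ proves the case $j=1$.

Now put $m=\kappa+j-1$, and suppose $z\in F_j$ is a basis element supported on the first $m$ blocks, whose profile $a$ has no zero entry. Restrict to the first $m+1$ blocks. Set the variables of block $m+1$ equal to $1$ and all others equal to $0$. Then $F$ becomes a complex of vector spaces, graded by the first $m$ entries of the profile. It is exact, because $f_{m+1}$ becomes $1$. By minimality of $F$, every basis element of positive homological degree that avoids block $m+1$ becomes a cycle. In particular $z$ is a nonzero cycle, hence a boundary. So some basis element of $F_{j+1}$ with a profile of the form $(a,a_{m+1})$ is not a cycle, and this forces $a_{m+1}>0$. Induction on $j$ completes the proof.
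\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}(1)]
Take a maximal family of pairwise coprime generators, say with $\nu$ members. Their variables generate a prime ideal containing $I$, so $s\nu\ge c$. Proposition \ref{blocks} assigns a basis element of $F_j$ to each subfamily of size $\kappa+j-1$, and the multidegree of that element determines the subfamily.
\end{proof}

We turn to the examples, which live in $S=k[x_1,\dots,x_c]$.

\begin{definition}
For $\alpha\in\mathbb N^c$ and an integer $a\ge0$, put
\[
w_a(\alpha)=pa+\sum_{l:\ \alpha_l>a}\alpha_l.
\]
Let $J$ be the span of the monomials $x^\alpha$ with $w_a(\alpha)\ge s$ for all $a\ge0$.
\end{definition}

Each $w_a$ is nondecreasing and symmetric, so $J$ is an ideal invariant under permutations of the variables. It contains every $x_l^s$, so it has codimension $c$. Taking $a=0$ shows that it contains no monomial of degree less than $s$. For instance, when $p=2$ and $s=4$, its monomials of degree $4$ are those with exponent pattern $(4)$, $(3,1)$, $(2,2)$ or $(2,1,1)$.

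\begin{proposition}\label{example}
The ideal $J$ satisfies $N_{s,p}$. If $\Tor_i^S(J,k)_\alpha\ne0$, then $|\supp\alpha|\le\kappa+i$.
\end{proposition}

\begin{proof}
Fix $i\ge0$ and $\alpha\ne0$, and let $\alpha_v$ be a smallest positive entry of $\alpha$. Consider the condition
\begin{equation}\label{cone}
\tau\in K^\alpha,\quad|\tau|=i,\quad v\notin\tau\qquad\Longrightarrow\qquad\tau\cup\{v\}\in K^\alpha.
\end{equation}
If it holds, every $(i-1)$-cycle of $K^\alpha$ lies in the star of $v$, which is a cone. Then $\Tor_i^S(J,k)_\alpha=0$ by Theorem \ref{koszul}.

First suppose $i\le p-1$ and $|\alpha|>s+i$. Let $\tau$ be as in \eqref{cone}, and put $\beta=\alpha-\tau-\ee_v$, so that $|\beta|\ge s$. If $a\ge\alpha_v$, then $w_a(\beta)=w_a(\alpha-\tau)\ge s$. If $a<\alpha_v$, then the positive entries of $\beta$ that are at most $a$ all lie in positions from $\tau\cup\{v\}$. There are at most $p$ of them, so $w_a(\beta)\ge|\beta|\ge s$. Hence $x^\beta\in J$ and \eqref{cone} holds. This proves $N_{s,p}$, including the fact that $J$ is generated in degree $s$.

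Next let $x^g$ be a generator, ordered so that $g_1\ge g_2\ge\cdots$, and put $u_l=g_l+g_{l+1}+\cdots$. Since $|g|=s$, the inequality $w_{g_l}(g)\ge s$ gives $u_l\le pg_l$. So $u_{l+1}=u_l-g_l\le\phi(u_l)$, and $u_{\kappa+1}\le\phi^\kappa(s)=0$. Thus every generator involves at most $\kappa$ variables.

Finally suppose $|\supp\alpha|>\kappa+i$, with $i$ arbitrary. Let $\tau$ be as in \eqref{cone}, and choose a generator $x^g$ dividing $x^{\alpha-\tau}$. If $g_v=0$, then $x^g$ divides $x^{\alpha-\tau-\ee_v}$. Otherwise, choose $l\in\supp\alpha$ outside $\tau\cup\supp g$. We have $\alpha_l\ge\alpha_v\ge g_v$, so interchanging $x_v$ and $x_l$ turns $x^g$ into a generator dividing $x^{\alpha-\tau-\ee_v}$. In either case \eqref{cone} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}(2)]
A multidegree $\alpha$ with $\Tor_{j-1}^S(J,k)_\alpha\ne0$ is the exponent of a least common multiple of generators, so its entries are at most $s$. By Proposition \ref{example}, at most $m$ of them are nonzero. There are at most $(s+1)^m\binom cm$ such vectors. By Theorem \ref{koszul}, each contributes at most $\binom m{j-1}$ to $b_j(S/J)$. The polarization of $J$ is a Stanley-Reisner ideal $I_\Delta$ with the same codimension and graded Betti numbers. Since $S/J$ is Artinian, $\Delta$ is Cohen-Macaulay.
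\end{proof}

\end{document}
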